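\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Delayed feedback control of synchronization in oscillator networks with exponentially weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delayed self-feedback multiplies the effective coupling between limit cycle oscillators by a factor $\alpha$. Existing phase reductions keep $\alpha$ fixed, and so describe couplings $\varepsilon$ of the same order as the frequency detuning $\delta$. We construct an explicit linear controller with finitely many delays, and prove that the phase model predicts the locked states of the network and their stability for $\alpha$ as large as $\exp(c/\sqrt{\delta})$. Networks of analytic oscillators can therefore be locked at $\varepsilon\sim\delta\exp(-c/\sqrt{\delta})$. Each controller uses only the state and the period of its own oscillator, and leaves the isolated limit cycle unchanged and stable. We also prove that this law is optimal, up to the constant $c$, among model-independent controllers of this form with bounded gain. In the same class a single delay requires $\varepsilon\gtrsim\delta^2$, and any fixed number of delays gives at best a power of $\delta$.
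\end{abstract}

\maketitle

\section{Introduction}

Pendulum clocks, pacemaker cells, chemical oscillators and power generators all adjust their rhythms through weak interactions~\cite{kura,pikov}. Whether they reach a common frequency is decided by a competition between the coupling strength $\varepsilon$ and the spread $\delta$ of the natural frequencies. Without control, locking requires $\varepsilon\gtrsim\delta$. When the coupling cannot be changed, one may try to shift this balance by feedback.

The usual tool for such problems is phase reduction, which is also available for systems with delay~\cite{physd12,kot12}. Delayed mean-field feedback can enhance or suppress synchrony~\cite{ros04}. Novi\v{c}enko~\cite{nov15} showed that local delayed feedback control (DFC) of the Pyragas type~\cite{pyr92} replaces $\varepsilon$ in the phase model by $\alpha\varepsilon$. For a scalar gain $K$ and period $T$ the factor is $\alpha=(1+KT)^{-1}$, and its divergence at a critical gain suggests that very weak coupling may suffice. Novi\v{c}enko and Ratas later reversed the sign of $\alpha$ with an unstable controller~\cite{nov21}. They also obtained in-phase synchrony below the natural threshold by adapting the delays~\cite{nov18}. That algorithm uses the network topology and the signals of the other units. Likewise, a delay can remove a detuning if it is tuned to the target frequency~\cite{nov15,reddy}. The reductions in Refs.~\cite{nov15,nov18,nov21} are first-order expansions with $\delta\sim\varepsilon$ and fixed $\alpha$. For $\alpha>0$ they take the stability of the controlled cycle as a hypothesis, since the odd number limitation~\cite{hoo12} gives only a necessary condition. This leaves a question open: how weak can the coupling be if each controller knows only its own oscillator?

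In this work we answer the question for linear feedback with scalar gains, whose delays are multiples of the period. If the gain of the controller is at most $\Gamma$, with $\delta\ll\Gamma\ll1$, the smallest coupling at which a model-independent controller guarantees locking obeys
\begin{equation}
\ln(\delta/\varepsilon_{\min})\asymp\sqrt{\Gamma/\delta},
\label{law}
\end{equation}
where $\asymp$ means equality up to constant factors. In Sec.~\ref{sec2} we construct the controller and justify the phase model of Ref.~\cite{nov15} for locked states, uniformly in $\alpha$. Stability under control is proved rather than assumed. In Sec.~\ref{sec3} we give examples and the matching lower bound. Several ingredients have precedents. Feedback with many delays is used in chaos control~\cite{soc94,ahl04}, and its phase reduction was studied in Refs.~\cite{nov12,gold}. Repetitive control uses several delays to tolerate an uncertain period~\cite{stein02}. Frequency adaptation is known to assist locking~\cite{erm91}. The complex-analytic step of our lower bound is a version of the waterbed argument of linear control theory~\cite{bode,freud85}.

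\section{Phase reduction of oscillator network with many delays}
\label{sec2}

Let $N$ oscillators with states $\mathbf{x}_i\in\mathbb{R}^n$ obey
\begin{equation}
\dot{\mathbf{x}}_i=\mathbf{f}_i(\mathbf{x}_i)+\varepsilon\mathbf{G}_i(\mathbf{x})+\mathbf{u}_i,\qquad
\mathbf{u}_i=\frac{1}{\tau_i}\sum_{k=1}^{M}c_k\left[\mathbf{x}_i(t-k\tau_i)-\mathbf{x}_i(t)\right],
\label{main}
\end{equation}
where $\mathbf{G}_i(\mathbf{x})=\sum_j\mathbf{G}_{ij}(\mathbf{x}_i,\mathbf{x}_j)$ is of class $C^2$ and the gains $c_k$ are real numbers. For $M=1$ this is the scheme of Ref.~\cite{nov15} with a gain matrix proportional to the identity. We describe the controller by
\begin{equation}
F(w)=\sum_{k=1}^Mc_k(1-w^k),\qquad \Lambda(p)=p+F(e^{-p}),
\end{equation}
and call $\sup_{|w|\le1}|F(w)|$ its \emph{total gain}.

The units are nearly identical: $\mathbf{f}_i(\mathbf{x})=\mathbf{f}(\mathbf{x},\delta\mu_i)$, where $\mathbf{f}$ is real analytic, the parameters $\mu_i$ are fixed, and $\delta>0$ is small. The field $\mathbf{f}(\cdot,0)$ has an exponentially stable limit cycle. We take its period as the unit of time, so its frequency is $\Omega=2\pi$. The free $i$th oscillator then has a cycle of frequency $\Omega_i=2\pi/T_i=\Omega+\delta\omega_i+O(\delta^2)$. We write this cycle as $\bm{\xi}_i(\theta)$ with $\theta=\Omega_it$, and denote $\partial/\partial\theta$ by a prime. By analyticity, the $m$th Fourier coefficients of $\bm{\xi}_i$ and $\bm{\xi}_i'$ are $O(e^{-a|m|})$, with $a>0$ independent of $\delta$. The phase response curve $\mathbf{z}_i$ is the periodic solution of $\Omega_i\mathbf{z}_i'=-[D\mathbf{f}_i(\bm{\xi}_i)]^T\mathbf{z}_i$ with $\mathbf{z}_i^T\bm{\xi}_i'=1$. We drop the index when $\delta=0$.

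For a desired amplification $\alpha\ge e$ we scale the coupling and the delay mismatches as
\begin{equation}
\alpha\varepsilon=\kappa\delta,\qquad(\alpha-1)\left(\Omega_i-2\pi/\tau_i\right)=\delta\Delta_i,
\label{scal}
\end{equation}
with fixed $\kappa>0$ and $\Delta_i$. In this notation the phase model of Ref.~\cite{nov15} reads
\begin{equation}
\dot\psi_i=\delta\Big[\omega_i+\Delta_i+\kappa\sum_{j=1}^NH_{ij}(\psi_j-\psi_i)\Big],\qquad
H_{ij}(\phi)=\big\langle\mathbf{z},\mathbf{G}_{ij}\big(\bm{\xi},\bm{\xi}(\cdot+\phi)\big)\big\rangle,
\label{phase}
\end{equation}
where $\langle\mathbf{u},\mathbf{v}\rangle=(2\pi)^{-1}\int_0^{2\pi}\mathbf{u}^T\mathbf{v}\,d\theta$. Let $\psi_i=\psi_i^*+\delta\nu^*t$ be a locked state of Eq.~(\ref{phase}), and let $\mathbf{J}$ be the Jacobian matrix of the square bracket there. We assume that the state is \emph{nondegenerate}, i.e., the eigenvalue $\lambda_1=0$ of $\mathbf{J}$, which belongs to a common phase shift, is algebraically simple. We call the state stable if the other eigenvalues $\lambda_2,\ldots,\lambda_N$ have negative real parts.

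Our aim is to find this state in the full system~(\ref{main}). An expansion in powers of $\delta$ is not enough, because $\varepsilon$ will be smaller than every such power. All errors must carry the factor $1/\alpha$. Below, the constants $C$ and those in $O(\cdot)$ may depend on the fixed data just listed, but not on $\delta$, $\alpha$ or the design parameter $\beta$.

\textit{The controller.} Choose $0<\beta\le1/20$ and put
\begin{equation}
D=\ln\alpha,\qquad\eta=\beta/D,\qquad r=1-\eta,\qquad\rho=\delta D^2/\beta,\qquad\vartheta=\beta+\rho .
\label{par}
\end{equation}
The small parameter of the theory is $\vartheta$. We always take $\rho\le1$, so that $\delta\le\rho\eta\le\rho\beta$ and $D\le\delta^{-1/2}$. Define
\begin{equation}
S(w)=\exp\left(-\frac{\beta w}{1-rw}\right),\qquad Q(w)=\frac{(1-w)[1-S(w)]}{w}.
\end{equation}
The gains and the number of delays are given by
\begin{equation}
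\ln[1+Q(w)]=\sum_{k=0}^\infty c_kw^k,\qquad M=\left\lceil\frac4\eta\left(7D+2\ln\frac1\delta\right)\right\rceil .
\label{gains}
\end{equation}
These formulas contain neither $\mathbf{f}$ nor $\mathbf{G}_{ij}$.

In the disk $|w|\le e^{\eta/2}$ we have $|w|\le2$ and $|1-rw|\ge1-r|w|\ge\eta/3$. Hence
\[
|1-w|\le7|1-rw|,\qquad\left|\frac{w}{1-rw}\right|\le\frac6\eta,\qquad\re\frac{w}{1-rw}\ge-\frac1{2r}\ge-1 .
\]
It follows that $\sigma(p)=S(e^{-p})$ satisfies
\begin{subequations}
\label{sig}
\begin{eqnarray}
&&\alpha^{-6}\le|\sigma(p)|\le e^\beta,\qquad\left|\frac{d\ln\sigma}{dp}\right|\le\frac{18\beta}{\eta^2}=\frac{18\rho}{\delta}\qquad(\re p\ge-\eta/2),\label{siga}\\
&&|\sigma(p)|\ge\sigma(0)=1/\alpha\qquad(\re p\ge0).\label{sigb}
\end{eqnarray}
\end{subequations}
The last line uses $|w/(1-rw)|\le1/\eta$ for $|w|\le1$. In the larger disk we also have $|1-S|\le\beta e^\beta|w/(1-rw)|$. Thus $|Q|\le7\beta e^\beta<0.37$, and $F_\infty=-\ln(1+Q)$ is analytic with $|F_\infty|\le12\beta$. Since $Q(1)=0$, we have $F_\infty(w)=\sum_{k\ge1}c_k(1-w^k)$. Cauchy's estimate gives $|c_k|\le12\beta e^{-\eta k/2}$. For $\re p\ge-\eta/4$ we therefore obtain
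\begin{equation}
|F(e^{-p})-F_\infty(e^{-p})|\le96De^{-\eta M/4}\le36\delta^2\alpha^{-6},\qquad|F(e^{-p})|\le14\beta .
\label{trunc}
\end{equation}
In particular, the total gain is at most $14\beta$, however large $\alpha$ is.

The reason for the choice~(\ref{gains}) is the identity $w(1+Q)=1-(1-w)S$, that is,
\[
\exp[-p-F_\infty(e^{-p})]=1-(1-e^{-p})\sigma(p).
\]
For $|p|\le1/4$ and $\re p\ge-\eta/4$, the exponent on the left has modulus less than one, and $|(1-e^{-p})\sigma|<1/2$. Taking the principal logarithm and using Eqs.~(\ref{siga}) and (\ref{trunc}), we find
\begin{equation}
\Lambda(p)=\sigma(p)\left[p+O(|p|^2+\delta^2)\right].
\label{local}
\end{equation}

\textit{Action on periodic signals.} Let $\Omega_c=\Omega+\delta\nu$ with $|\nu-\nu^*|\le1$, and put
\begin{equation}
d_i=\Omega_c-\frac{2\pi}{\tau_i}=\delta\left[\nu-\omega_i+\frac{\Delta_i}{\alpha-1}\right]+O(\delta^2).
\label{di}
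\end{equation}
For a signal $\mathbf{x}_i=e^{st}\mathbf{Y}(\Omega_ct)$ with $2\pi$-periodic $\mathbf{Y}$ we have exactly
\begin{equation}
\dot{\mathbf{x}}_i-\mathbf{u}_i=e^{st}\left[\frac{2\pi}{\tau_i}\mathbf{Y}'+\cA_i(s)\mathbf{Y}\right],
\label{oper}
\end{equation}
where $\cA_i(s)$ multiplies the harmonic $e^{\ii m\theta}$ by $\Lambda(q_m)/\tau_i$, with $q_m=\tau_i(s+\ii md_i)$. We write $\|\cdot\|$ for the $L^2$ norm on the circle and $\|\cdot\|_1$ for the Sobolev $H^1$ norm, which also controls the maximum. For $\re s\ge-\eta/8$, Eq.~(\ref{trunc}) gives
\begin{equation}
\|\cA_i(s)\mathbf{Y}-s\mathbf{Y}-d_i\mathbf{Y}'\|\le C\beta\|\mathbf{Y}\|
\label{estA}
\end{equation}
for every $\mathbf{Y}\in H^1$. On the limit cycle a much finer estimate holds. If in addition $|s|\le1/16$, and $\mathbf{v}$ is a phase shift of $\bm{\xi}_i$ or $\bm{\xi}_i'$, then
\begin{equation}
\|\cA_i(s)\mathbf{v}-\sigma(s)(s\mathbf{v}+d_i\mathbf{v}')\|\le C|\sigma(s)|\,(|s|+\delta)(|s|+\rho).
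\label{estB}
\end{equation}

To prove this, note that $|q_m-s|\le C\delta(1+|m|)$. By Eq.~(\ref{siga}),
$|\sigma(q_m)/\sigma(s)-1|\le C\rho(1+|m|)e^{C\rho|m|}$. For harmonics with $|q_m|\le1/4$, Eq.~(\ref{local}) and $\delta\le\rho$ then give
\[
|\Lambda(q_m)-\sigma(s)q_m|\le C|\sigma(s)|(|s|+\delta)(|s|+\rho)(1+|m|)^2e^{C\rho|m|}.
\]
This is summable against $e^{-a|m|}$ once $C\rho\le a/2$. The remaining harmonics have $|m|\ge1/(C\delta)$, and for them the left side is at most $C|m|$. Their total contribution is exponentially small in $1/\delta$. Since $D\le\delta^{-1/2}$, it is $O(\delta^2\alpha^{-6})$, and hence $O(|\sigma(s)|\delta\rho)$. This proves Eq.~(\ref{estB}).

\textit{Existence of the locked state.} We use a Lyapunov--Schmidt reduction. From now on $\bm{\xi}_i$ and $\mathbf{z}_i$ are evaluated at $\theta+\psi_i$. We look for a solution
\[
\mathbf{x}_i(t)=\mathbf{X}_i(\Omega_ct),\qquad\mathbf{X}_i=\bm{\xi}_i+\mathbf{R}_i,\qquad\langle\mathbf{z}_i,\mathbf{R}_i\rangle=0 .
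\]
The operator $L_i=\Omega_i\partial_\theta-D\mathbf{f}_i(\bm{\xi}_i)$ maps $H^1$ to $L^2$. Its kernel is spanned by $\bm{\xi}_i'$, and $P_i\mathbf{v}=\mathbf{v}-\langle\mathbf{z}_i,\mathbf{v}\rangle\bm{\xi}_i'$ projects onto its range. On functions orthogonal to $\mathbf{z}_i$ it has a uniformly bounded inverse. By Eq.~(\ref{oper}), the system~(\ref{main}) becomes $L_i\mathbf{R}_i=\bm{\Phi}_i(\mathbf{R})$, where
\begin{equation}
\bm{\Phi}_i=\mathbf{f}_i(\mathbf{X}_i)-\mathbf{f}_i(\bm{\xi}_i)-D\mathbf{f}_i(\bm{\xi}_i)\mathbf{R}_i+\varepsilon\mathbf{G}_i(\mathbf{X})+\frac{\delta\Delta_i}{\alpha-1}\mathbf{X}_i'-\cA_i(0)\mathbf{X}_i .
\end{equation}
Equation~(\ref{estB}) shows that $\|\bm{\Phi}_i(0)\|=O(\delta/\alpha)$. Equation~(\ref{estA}) shows that on the ball $\|\mathbf{R}\|_1\le\beta$ the map $\bm{\Phi}:H^1\to L^2$ has Lipschitz constant $O(\beta)$. As $\delta\le\rho\beta$, the map $\mathbf{R}_i\mapsto L_i^{-1}P_i\bm{\Phi}_i(\mathbf{R})$ is a contraction of this ball for small $\vartheta$. Its fixed point depends continuously on $(\psi,\nu)$ and satisfies
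\begin{equation}
\|\mathbf{R}\|_1=O(\delta/\alpha).
\label{rem}
\end{equation}

It remains to solve $\langle\mathbf{z}_i,\bm{\Phi}_i(\mathbf{R})\rangle=0$. Replacing $\mathbf{R}$ by zero changes the left side by $O(\beta\delta/\alpha)$. Moreover, $\langle\mathbf{z}_i,\cA_i(0)\bm{\xi}_i\rangle=d_i/\alpha+O(\rho\delta/\alpha)$ by Eq.~(\ref{estB}). Multiplying by $\alpha/\delta$ and using Eq.~(\ref{di}), we get
\begin{equation}
\omega_i+\Delta_i+\kappa\sum_jH_{ij}(\psi_j-\psi_i)-\nu=O(\vartheta),
\label{bif}
\end{equation}
with a continuous right side. Fix $\psi_1=\psi_1^*$. Nondegeneracy means that the derivative of the left side with respect to $(\psi_2,\ldots,\psi_N,\nu)$ is invertible at $(\psi^*,\nu^*)$. We invert the left side locally and apply Brouwer's fixed point theorem. This gives a solution with $|\psi-\psi^*|+|\nu-\nu^*|=O(\vartheta)$. By Eq.~(\ref{main}) itself, the resulting $\mathbf{X}$ is of class $C^3$.

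\textit{Stability of the locked state.} We use the following standard facts about retarded equations with finitely many delays~\cite{hale}. The nonzero Floquet multipliers of the orbit are the numbers $e^{2\pi s/\Omega_c}$ for which the variational equation has a solution $e^{st}\mathbf{Y}(\Omega_ct)\ne0$. If the multiplier $1$ is algebraically simple and all others lie inside the unit circle, the orbit is orbitally exponentially stable. A multiplier outside the circle implies instability.

We may take $|\im s|\le\Omega_c/2$. The condition on $\mathbf{Y}$ is $\cM(s)\mathbf{Y}=0$, where
\begin{equation}
[\cM(s)\mathbf{Y}]_i=\frac{2\pi}{\tau_i}\mathbf{Y}_i'+\cA_i(s)\mathbf{Y}_i-D\mathbf{f}_i(\mathbf{X}_i)\mathbf{Y}_i-\varepsilon\sum_j\partial_j\mathbf{G}_i(\mathbf{X})\mathbf{Y}_j
\end{equation}
and $\partial_j=\partial/\partial\mathbf{x}_j$. Let $L=\operatorname{diag}(L_i)$. By Eqs.~(\ref{estA}) and (\ref{rem}),
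\begin{equation}
\cM(s)=L+s+O(\beta)\qquad(\re s\ge-\eta/8)
\label{Mcrude}
\end{equation}
in the operator norm from $H^1$ to $L^2$.

For $|s|\le s_0$, with a small constant $s_0$, we reduce $\cM(s)$ to an $N\times N$ matrix. Write $\mathbf{Y}_i=y_i\mathbf{X}_i'+\mathbf{W}_i$ with $\langle\mathbf{z}_i,\mathbf{W}_i\rangle=0$. Time translation gives the exact relation $\cM(0)\mathbf{X}'=0$. Therefore $\cM(s)\mathbf{Y}=\mathbf{V}+\cM(s)\mathbf{W}$, where
\begin{equation}
\mathbf{V}_i=y_i[\cA_i(s)-\cA_i(0)]\mathbf{X}_i'-\varepsilon\sum_j(y_j-y_i)\partial_j\mathbf{G}_i(\mathbf{X})\mathbf{X}_j' .
\label{V}
\end{equation}
By Eq.~(\ref{Mcrude}), the equations $P_i[\cM(s)\mathbf{Y}]_i=0$ determine $\mathbf{W}$ uniquely and analytically in $s$, with $\|\mathbf{W}\|_1\le C\|\mathbf{V}\|$. Since $\langle\mathbf{z}_i,L_i\mathbf{W}_i\rangle=0$, the remaining components are
\begin{equation}
[\mathbf{E}(s)y]_i:=\langle\mathbf{z}_i,[\cM(s)\mathbf{Y}]_i\rangle=\langle\mathbf{z}_i,\mathbf{V}_i\rangle+O\big((|s|+\beta)\|\mathbf{V}\|\big).
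\label{E}
\end{equation}
The analytic matrix $\mathbf{E}(s)$ is a Schur complement of $\cM(s)$. Their kernels have the same dimension, and their inverses have poles of the same order. Now apply Eq.~(\ref{estB}) to $\bm{\xi}_i'$, and Eqs.~(\ref{trunc}) and (\ref{rem}) to $\mathbf{R}_i'$. Whenever $|\sigma(s)|\ge1/(2\alpha)$, the result is
\begin{equation}
[\cA_i(s)-\cA_i(0)]\mathbf{X}_i'=s\sigma(s)\bm{\xi}_i'+[\sigma(s)-\sigma(0)]d_i\bm{\xi}_i''+O\big(|\sigma(s)|(|s|+\delta)(|s|+\vartheta)\big).
\label{diff}
\end{equation}
We consider three ranges of $s$, separated by $s_0$ and by $\ell\delta$, where $\ell>1+\max_j|\lambda_j|$ is a large constant.

First let $\re s\ge0$ and $\ell\delta\le|s|\le s_0$. By Eq.~(\ref{sigb}), both $\varepsilon$ and $|\sigma(s)-\sigma(0)||d_i|$ are $O(|s\sigma(s)|/\ell)$. Equations~(\ref{V})--(\ref{diff}) give
\[
\mathbf{E}(s)=s\sigma(s)\left[\mathbf{I}+O(\ell^{-1}+s_0+\vartheta)\right].
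\]
We fix $\ell$ and $s_0$ so that this matrix is invertible for all small $\vartheta$. This range contains no Floquet exponent.

Next let $\re s\ge0$, $|s|\ge s_0$ and $|\im s|\le\Omega_c/2$. The free cycles are stable, so $L+s$ is invertible. Its inverse is uniformly bounded from $L^2$ to $H^1$. For bounded $s$ this follows by compactness. For large $\re s$ it follows from $\|(L+s)\mathbf{Y}\|\ge(\re s-C)\|\mathbf{Y}\|$ and $\|\mathbf{Y}'\|\le C\|(L+s)\mathbf{Y}\|+C(1+|s|)\|\mathbf{Y}\|$. By Eq.~(\ref{Mcrude}), this range contains no exponent either.

Finally let $|s|\le\ell\delta$. For small $\rho$ this disk lies in $\re s>-\eta/8$, and Eq.~(\ref{siga}) gives $\alpha\sigma(s)=1+O(\rho)$ there. For $j\ne i$ we have $\langle\mathbf{z}_i,\partial_j\mathbf{G}_i\mathbf{X}_j'\rangle=H_{ij}'(\psi_j^*-\psi_i^*)+O(\vartheta)$. Hence
\begin{equation}
(\alpha/\delta)\,\mathbf{E}(s)=(s/\delta)\mathbf{I}-\mathbf{J}+O(\vartheta).
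\end{equation}
By Rouch\'e's theorem, $\det\mathbf{E}$ has exactly $N$ zeros in the disk. They are $s_j=\delta[\lambda_j+o(1)]$ as $\vartheta\to0$. The zero that corresponds to $\lambda_1$ is simple, and it equals $0$ because $\cM(0)\mathbf{X}'=0$. Thus $\cM(0)$ has a one-dimensional kernel and $\cM(s)^{-1}$ has a simple pole at $0$. A Jordan chain for the multiplier $1$ would give a solution $t\mathbf{X}'+\mathbf{Y}$ of the variational equation with periodic $\mathbf{Y}$. Then $\cM(s)(\mathbf{X}'+s\mathbf{Y})=O(s^2)$, which contradicts the simplicity of the pole. So the multiplier $1$ is algebraically simple.

We have proved the main result of the paper.

\medskip
\noindent\textbf{Theorem.} \textit{For every nondegenerate locked state of the phase model~(\ref{phase}) there is $\vartheta_0\in(0,1/20]$ with the following property. Let $\delta,\beta>0$ and $\alpha\ge e$ satisfy}
\begin{equation}
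\vartheta=\beta+\delta(\ln\alpha)^2/\beta\le\vartheta_0 .
\label{cond}
\end{equation}
\textit{Then the controller~(\ref{gains}) has total gain at most $14\beta$, and the network~(\ref{main}) with the scaling~(\ref{scal}) has a periodic solution}
\[
\mathbf{x}_i(t)=\bm{\xi}_i(\Omega_ct+\psi_i)+O(\delta/\alpha),\qquad\psi_i=\psi_i^*+O(\vartheta),\qquad\Omega_c=\Omega+\delta[\nu^*+O(\vartheta)].
\]
\textit{This solution has $N$ Floquet exponents $\delta[\lambda_j+o(1)]$ as $\vartheta\to0$, and all its other exponents have negative real parts. It is orbitally exponentially stable if the locked state is stable, and unstable if some $\re\lambda_j>0$.}
\medskip

The proof uses only bounds on the vector fields and their domains of analyticity, on the stability of the free cycles, and on the nondegeneracy and stability of the locked state. Hence $\vartheta_0$ can be chosen uniformly over compact families of stable locked states. Three control regimes deserve comment.

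(i) If an oscillator is isolated and $\tau_i=T_i$, the control force vanishes on its cycle. The stability proof applies with $N=1$ and $\mathbf{R}=0$. The controller is therefore noninvasive and preserves the stability of the cycle.

(ii) If the oscillators are coupled and $\tau_i=T_i$, no controller uses the state or the period of any other unit. Take $\beta\le\vartheta_0/2$ and $\rho=\vartheta_0/2$. For $\delta\le\rho\beta$, a stable locked state of Eq.~(\ref{phase}) is then realized at the coupling
\begin{equation}
\varepsilon=\kappa\delta\exp\left(-\sqrt{\vartheta_0\beta/(2\delta)}\right).
\label{upper}
\end{equation}
For fixed $\beta$ we have $M=O(1/\delta)$, so the memory of the controller is of the order of a beat period. The control force $\mathbf{u}_i=d_i\mathbf{X}_i'-\cA_i(0)\mathbf{X}_i$ has norm $O(\delta)$. Alternatively, the choice $\beta=\sqrt\delta\ln\alpha$ gives $\vartheta=2\sqrt\delta\ln\alpha$. Then both the total gain and the error of the phase model tend to zero whenever $\ln\alpha=o(\delta^{-1/2})$.

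(iii) If $\tau_i\ne T_i$, the effective frequencies shift by $\delta\Delta_i$, as in Ref.~\cite{nov15}. Mismatches that are small compared with $\varepsilon$ give small $\Delta_i$ and preserve the locked state. If a common reference frequency is available, one can choose $\Delta_i=-\omega_i$ and remove the detuning from Eq.~(\ref{phase}).

\section{Analytical demonstrations}
\label{sec3}

Our first example is a connected undirected network with $\mathbf{G}_{ij}=a_{ij}\mathbf{g}$ and $a_{ij}\ge0$, so that $H_{ij}=a_{ij}h$. Let $\tau_i=T_i$, $h(0)=0$ and $h'(0)>0$. Divide the locking equations by $\kappa$. At $\kappa=\infty$ they have the in-phase solution, whose Jacobian is $-h'(0)$ times the network Laplacian. By the implicit function theorem, a stable nondegenerate locked state exists for every sufficiently large $\kappa$. The network therefore has a stable locked orbit at the coupling~(\ref{upper}). For $\mathbf{g}=\mathbf{x}_j-\mathbf{x}_i$ we have $h'(0)=\langle\mathbf{z},\bm{\xi}'\rangle=1$, so this holds for every analytic oscillator with an exponentially stable cycle. The Stuart--Landau (SL) and FitzHugh--Nagumo vector fields are polynomial, and their exponentially stable cycles are covered.

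Our second example shows that Eq.~(\ref{upper}) cannot be improved by another choice of gains. For $m\ge1$ and $\chi\in\{0,1,\ii\}$, take an SL oscillator $A\in\mathbb{C}$ with an extra variable $B\in\mathbb{C}$ that carries its $m$th harmonic:
\begin{subequations}
\label{test}
\begin{eqnarray}
\dot A&=&A\left\{\ii\Omega+1-|A|^2+\ii b^m\re\left[\chi\bar A^m(B-b^mA^m)\right]\right\},\label{testA}\\
\dot B&=&-B+b^m(1+\ii m\Omega)A^m .\label{testB}
\end{eqnarray}
\end{subequations}
Its cycle is $A=e^{\ii\Omega t}$, $B=b^mA^m$. In a fixed complex neighborhood of the cycle, the vector field differs by $O(m(3b)^m)$ from the SL field combined with $\dot B=-B$. We fix $b>0$ so small that all these cycles are uniformly exponentially stable. Together with their limit $m\to\infty$, the oscillators form a compact family.

Let a copy $(A_0,B_0)$ of frequency $\Omega+d$ drive the oscillator~(\ref{test}) through a term $\varepsilon A_0$ in Eq.~(\ref{testA}). Both units carry the feedback of Eq.~(\ref{main}) with $\tau_i=T_i$. The gains are now arbitrary. We also allow $M=\infty$ with $\sum|c_k|<\infty$, using the supremum norm on histories. We say that the gains \emph{guarantee locking} at $(\delta,\varepsilon)$ if, for all $m$, all $\chi$ and all $|d|\le\delta$, the pair has an orbitally asymptotically stable periodic orbit on which the driver follows its free cycle and $1/2\le|A|\le2$. This is the precise sense in which we require a controller to be model independent. Let $\varepsilon_{\min}(\delta,\Gamma)$ be the infimum of the $\varepsilon>0$ at which some controller of total gain at most $\Gamma$ guarantees locking.

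\textit{Upper bound.} The coupling function of the pair is a sinusoid, whose amplitude exceeds $3/4$ for small $b$. With $\kappa=2$ the phase model has a stable locked state, uniformly in $m$, $\chi$ and $d/\delta\in[-1,1]$. In the construction of Sec.~\ref{sec2} we can set $\Omega_c=\Omega+d$. The driver then has $\mathbf{R}=0$ and satisfies its solvability condition exactly, and the other condition is solved for the phase difference. Taking $\beta=\Gamma/14$ in Eq.~(\ref{upper}), we obtain
\begin{equation}
\varepsilon_{\min}\le2\delta\exp\left(-c\sqrt{\Gamma/\delta}\right)\qquad\text{for }\delta/c^2\le\Gamma\le7\vartheta_0,
\label{up2}
\end{equation}
where $c=\sqrt{\vartheta_0/28}$.

\textit{Lower bound.} Suppose that some gains guarantee locking, and let $\delta\le1$. The controlled pair is invariant under the rotation $(A,B)\mapsto(e^{\ii\phi}A,e^{\ii m\phi}B)$ of both units. A small rotation of the stable orbit is a periodic orbit attracted to it, so the two coincide. The rotation thus acts as a small time shift, and the motion of the driver shows that this shift is $\phi/(\Omega+d)$. Consequently $A\propto e^{\ii(\Omega+d)t}$ and $B\propto e^{\ii m(\Omega+d)t}$.

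Put $\Lambda_k=\Lambda(\ii kd)$. By Eq.~(\ref{oper}), the controlled version of Eq.~(\ref{testB}) is
\[
(1+\ii m\Omega+\Lambda_m)B=b^m(1+\ii m\Omega)A^m .
\]
The right side is nonzero, so $B-b^mA^m=-\zeta b^mA^m$ with $\zeta=\Lambda_m/(1+\ii m\Omega+\Lambda_m)$. Now divide the controlled and driven Eq.~(\ref{testA}) by $A$ and take the imaginary part:
\[
\left|\im\Lambda_1+b^{2m}|A|^{2m}\re(\chi\zeta)\right|\le2\varepsilon .
\]
Neither $\Lambda_1$ nor $\zeta$ depends on $\chi$. The case $\chi=0$ gives $|\im\Lambda_1|\le2\varepsilon$. The cases $\chi=1$ and $\chi=\ii$ then give $|\zeta|\le6\varepsilon(2/b)^{2m}$. Let $C_0=336/b^2$. If $C_0^m\varepsilon<1$, then $|\zeta|\le1/2$ and
\[
|\Lambda_m|=\frac{|\zeta|\,|1+\ii m\Omega|}{|1-\zeta|}\le14m|\zeta|\le C_0^m\varepsilon .
\]
Since $d$ ranges over $[-\delta,\delta]$, we conclude that
\begin{equation}
C_0^m\varepsilon\ge\min\Big\{1,\max_{|y|\le m\delta}|\Lambda(\ii y)|\Big\}\qquad\text{for all }m\ge1 .
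\label{nec}
\end{equation}

A bounded gain prevents $\Lambda$ from being too small on a segment. Let the total gain be at most $\Gamma$. For $\re p\ge0$ we have $|\Lambda(p)-p|\le\Gamma$. Hence $g(p)=\Lambda(p)/[\sqrt2(p+\Gamma)]$ satisfies $|g|\le1$ in this half-plane, and $|g(2\Gamma)|>1/5$. By the two-constants theorem~\cite{rans}, $|g(2\Gamma)|$ is at most the maximum of $|g|$ on $[-\ii Y,\ii Y]$, raised to the harmonic measure of this segment seen from $2\Gamma$. For $0<Y\le2\Gamma$ that measure is $(2/\pi)\arctan[Y/(2\Gamma)]\ge Y/(4\Gamma)$. Therefore
\begin{equation}
\max_{|y|\le Y}|\Lambda(\ii y)|\ge\Gamma\,5^{-4\Gamma/Y}.
\end{equation}
For $\delta\le\Gamma$ choose $m=\lceil\sqrt{\Gamma/\delta}\,\rceil$ and $Y=m\delta$. Then $m\le2\sqrt{\Gamma/\delta}$ and $\sqrt{\Gamma\delta}\le Y\le2\Gamma$. Equation~(\ref{nec}) gives
\begin{equation}
\varepsilon_{\min}\ge\delta\exp\left(-C_1\sqrt{\Gamma/\delta}\right),\qquad C_1=4\ln5+2\ln C_0 .
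\label{low}
\end{equation}
Equations~(\ref{up2}) and (\ref{low}) prove the law~(\ref{law}). The lower bound does not need $\Gamma$ to be small, and $\varepsilon_{\min}$ does not increase with $\Gamma$. Thus $\ln(1/\varepsilon_{\min})\asymp\delta^{-1/2}$ as $\delta\to0$ for every fixed $\Gamma>0$.

\textit{Comparison with earlier controllers.} For a fixed number $M$ of delays, $\Lambda$ lies in the span of $p,1,e^{-p},\ldots,e^{-Mp}$. This is the solution space of a linear differential equation of order $M+2$, so $\|\Lambda\|_*=\max_{0\le j\le M+1}|\Lambda^{(j)}(0)|$ is a norm on it. The coefficient of $p$ equals one, and hence $\|\Lambda\|_*$ is bounded below independently of the gains. On $[-\ii\delta,\ii\delta]$, the maximum modulus of the Taylor polynomial of degree $M+1$ is at least a constant times $\delta^{M+1}\|\Lambda\|_*$. The remainder is $O(\delta^{M+2}\|\Lambda\|_*)$. For small $\delta$, Eq.~(\ref{nec}) with $m=1$ therefore yields
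\begin{equation}
\varepsilon\ge\gamma_M\,\delta^{M+1},
\label{power}
\end{equation}
with $\gamma_M>0$ independent of the gains. In particular, the single-delay scheme with a scalar gain cannot guarantee locking below $\gamma_1\delta^2$, even at the critical gain where its formal factor $\alpha$ is infinite.

Extended DFC~\cite{soc94} has $F(w)=K(1-w)/(1-Rw)$ with $|R|<1$. Here $(1-Re^{-p})\Lambda$ lies in the span of $p,1,e^{-p},pe^{-p}$, again with unit coefficient of $p$. The same argument gives $\varepsilon\ge\mathrm{const}\times\delta^3$. The coupling~(\ref{upper}) is smaller than all these powers as $\delta\to0$.

\section{Conclusion}

We have shown that local, linear and noninvasive delayed feedback can lock a network of analytic oscillators at a coupling that is exponentially small in $\delta^{-1/2}$. The nondegenerate locked states of the ordinary phase model with an amplified coupling appear in the full network with the same stability. The exponent $1/2$ is optimal for model-independent controllers of the form~(\ref{main}) with bounded total gain. It comes from a balance between two effects. The $m$th harmonic of the cycle has weight $e^{-am}$, while a bounded gain can suppress $\Lambda$ on a band of width $m\delta$ by no more than a factor $e^{-C\Gamma/(m\delta)}$.

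The results are asymptotic, and the constants have not been optimized. Stability is local, and we have not estimated basins of attraction or the effect of noise. A large $\alpha$ requires accurate gains and, as in Ref.~\cite{nov15}, delays accurate to the order of $\varepsilon$. Our feedback acts on all components of the state, whereas Refs.~\cite{nov15,nov18,nov21} allow a single component. Whether exponential amplification is possible with a single input and output remains open. The lower bounds do not cover nonlinear controllers, matrix gains, or gains fitted to one particular oscillator.

\begin{thebibliography}{99}
\bibitem{kura} Y. Kuramoto, \textit{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{pikov} A. Pikovsky, M. Rosenblum, and J. Kurths, \textit{Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, Cambridge, 2001).
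\bibitem{physd12} V. Novi\v{c}enko and K. Pyragas, Physica D \textbf{241}, 1090 (2012).
\bibitem{kot12} K. Kotani, I. Yamaguchi, Y. Ogawa, Y. Jimbo, H. Nakao, and G. B. Ermentrout, Phys. Rev. Lett. \textbf{109}, 044101 (2012).
\bibitem{ros04} M. G. Rosenblum and A. S. Pikovsky, Phys. Rev. Lett. \textbf{92}, 114102 (2004).
\bibitem{nov15} V. Novi\v{c}enko, Phys. Rev. E \textbf{92}, 022919 (2015); arXiv:1504.07521.
\bibitem{pyr92} K. Pyragas, Phys. Lett. A \textbf{170}, 421 (1992).
\bibitem{nov21} V. Novi\v{c}enko and I. Ratas, Chaos \textbf{31}, 093138 (2021); arXiv:2010.07876.
\bibitem{nov18} V. Novi\v{c}enko and I. Ratas, Phys. Rev. E \textbf{98}, 042302 (2018); arXiv:1804.04146.
\bibitem{reddy} D. V. Ramana Reddy, A. Sen, and G. L. Johnston, \textit{Driven response of time delay coupled limit cycle oscillators}, arXiv:nlin/0205035.
\bibitem{hoo12} E. W. Hooton and A. Amann, Phys. Rev. Lett. \textbf{109}, 154101 (2012).
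\bibitem{soc94} J. E. S. Socolar, D. W. Sukow, and D. J. Gauthier, Phys. Rev. E \textbf{50}, 3245 (1994).
\bibitem{ahl04} A. Ahlborn and U. Parlitz, Phys. Rev. Lett. \textbf{93}, 264101 (2004).
\bibitem{nov12} V. Novi\v{c}enko and K. Pyragas, Phys. Rev. E \textbf{86}, 026204 (2012).
\bibitem{gold} D. S. Goldobin, \textit{Anharmonic resonances with recursive delay feedback}, arXiv:1105.2226.
\bibitem{stein02} M. Steinbuch, Automatica \textbf{38}, 2103 (2002).
\bibitem{erm91} B. Ermentrout, J. Math. Biol. \textbf{29}, 571 (1991).
\bibitem{bode} H. W. Bode, \textit{Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).
\bibitem{freud85} J. S. Freudenberg and D. P. Looze, IEEE Trans. Autom. Control \textbf{30}, 555 (1985).
\bibitem{hale} J. K. Hale and S. M. Verduyn Lunel, \textit{Introduction to Functional Differential Equations} (Springer, New York, 1993), Chaps. 8 and 10.
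\bibitem{rans} T. Ransford, \textit{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995), Sec. 4.3.
\end{thebibliography}

\end{document}
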